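\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TD}{\mathrm{TD}}

\title{Critical sets for Latin squares via a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many entries of an $n\times n$ Latin square must be revealed before the others are determined? Hatami and Qian deduced from triangle decomposition theorems that $n^2/10^4$ entries are necessary when $n$ is large. Bean recently obtained the sharp bound $\lfloor n^2/4\rfloor$ by a computation modulo two. We give a simpler proof of the sharp bound, valid for every $n$. Each hidden entry contributes one linear equation, and the resulting system has at least $\lfloor n^2/4\rfloor$ independent solutions. A single determinant shows that every solution is determined by its values on the revealed cells.

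The same argument recovers Bean's parity theorem and bounds the number of revealed entries in every large subarray.
\end{abstract}

\section{Introduction}

\paragraph*{Latin squares and critical sets:}
A \emph{Latin square} of order $n$ is an $n\times n$ array in which every row and every column is a permutation of the symbols $1,\ldots,n$. We identify it with its set of \emph{entries}, writing $(i,j,k)$ for symbol $k$ in cell $(i,j)$. A subset $P$ of a Latin square $L$ is a \emph{teaching set} for $L$ if no other Latin square of order $n$ contains $P$. A teaching set that is minimal under inclusion is a \emph{critical set}, a notion that goes back to Nelder~\cite{Nel}. Figure~\ref{fig:ex} shows an example. In the language of learning theory, the least size of a critical set is the \emph{minimum teaching dimension} $\TD_{\min}(\cL_n)$ of the class $\cL_n$ of Latin squares of order $n$.

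\begin{figure}[h]
\caption{A critical set of order $3$ and the square that it determines.}
\label{fig:ex}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
1&\phantom{2}& \\ \hline
 & & \\ \hline
 & &2\\ \hline
\end{tabular}
\quad
\begin{tabular}{|c|c|c|}
\hline
1&2&3\\ \hline
2&3&1\\ \hline
3&1&2\\ \hline
\end{tabular}
\end{center}
\end{figure}

The cyclic Latin square has a critical set with $\lfloor n^2/4\rfloor$ entries~\cite{CvR,CDS}. Nelder, Mahmoodian, and Bate and van Rees independently predicted that no square does better; see~\cite{HQ} for the history.

\begin{conjecture}\label{conj:critical}
$\TD_{\min}(\cL_n)=\lfloor n^2/4\rfloor$ for every $n$.
\end{conjecture}

Bate and van Rees~\cite{BvR} proved this lower bound for sets that can be completed by a sequence of locally forced moves. For general critical sets, only linear bounds were known until the work of Cavenagh~\cite{Cav}, and Cavenagh and Ramadurai~\cite{CR} later reached $\Omega(n^{3/2})$. Hatami and Qian~\cite{HQ} found the correct order of magnitude, proving the bound $10^{-4}n^2$ for sufficiently large $n$. Their proof rests on the triangle decomposition theorems of Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT} and Dukes~\cite{Duk}. In October 2026, Bean~\cite{Bean} settled Conjecture~\ref{conj:critical}. Our contribution is a simpler proof of his lower bound.

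\begin{theorem}[Bean~\cite{Bean}]\label{thm:scs}
For every $n$, every teaching set for a Latin square of order $n$, and hence every critical set, has at least $\lfloor n^2/4\rfloor$ entries.
\end{theorem}

Since $\lfloor n^2/4\rfloor\ge 10^{-4}n^2$ for all $n\ge2$, this contains the main theorem of~\cite{HQ}.

Bean's proof, the simplest that we know of, writes the number of completions as a coefficient in a product of $n$ permanents. It passes to the ring in which $2$ and the squares of all the variables vanish, and perturbs the matrix of variables to create invertible pivots. It then performs Gaussian elimination over this ring, follows every subpermanent through each elimination step, and ends with the pigeonhole principle. Our proof also reads completions off a monomial, but it needs no reduction modulo two, no nilpotent elements, no perturbation and no elimination. It consists of one look at the expansion of a determinant and a dimension count over a field.

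\paragraph*{Determinants and bipartite rigidity:}
The proof quotes no results beyond elementary linear algebra, but its ingredients have a history. Detecting matchings with a determinant of indeterminates is a classical device, used for instance by Edmonds~\cite{Edm}, and counting Latin squares with signs through a polynomial coefficient goes back to Alon and Tarsi~\cite{AT}. Our matrix is, up to transposition, a submatrix of the \emph{bipartite rigidity matrix} of Kalai, Nevo and Novik~\cite{KNN}. Lemma~\ref{lem:many} is the easy half of their formula for its rank, in the tensor product form of Brakensiek, Dhar, Gao, Gopi and Larson~\cite[Theorem~1.1]{BDGGL}. Uniqueness of a combinatorial structure has also been used before to certify independence in a rigidity matroid; see Tyomkyn~\cite[Proposition~2.6]{Tyo}. The step that we believe to be new is Lemma~\ref{lem:det}, which connects this matrix with unique completion of Latin squares.

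\paragraph*{Parity and subarrays:}
Bean derives Theorem~\ref{thm:scs} from a stronger statement about parity. We do not need that statement, but it follows from the same determinant.

\begin{theorem}[Bean~\cite{Bean}]\label{thm:parity}
Every set of fewer than $\lfloor n^2/4\rfloor$ entries is contained in an even number of Latin squares of order $n$.
\end{theorem}

The dimension count can also be carried out inside a subarray.

\begin{theorem}\label{thm:local}
Let $P$ be a teaching set for a Latin square of order $n$. If $I$ is a set of rows, $J$ is a set of columns, and $s=|I|+|J|-n\ge0$, then $P$ has at least $\lfloor s^2/4\rfloor$ entries in the subarray $I\times J$.
\end{theorem}

\section{Proofs of the Theorems}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:scs}. The other two theorems are deduced in Section~\ref{sec:more}.

\subsection{The lower bound, Theorem~\ref{thm:scs}}\label{sec:main}

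Let $L$ be a Latin square of order $n$ and let $P\subseteq L$. Call the cells occupied by $P$ \emph{filled}, the other cells \emph{empty}, and the entries of $L\setminus P$ \emph{hidden}. Fix an integer $0\le r\le n$, and call a symbol $k$ \emph{low} if $k\le r$ and \emph{high} otherwise.

Let $\F$ be the field of rational functions over $\mathbb{Q}$ in $n^2$ indeterminates $x_{tk}$, and put $x_k=(x_{1k},\ldots,x_{nk})\in\F^n$. Each hidden entry $(i,j,k)$ imposes one linear equation on an unknown $n\times n$ matrix $Z=(z_{ij})$ over $\F$:
\begin{equation}\label{eq:system}
\sum_{t=1}^n x_{tk}\,z_{tj}=0\quad\text{if $k$ is low},
\qquad\quad
\sum_{t=1}^n x_{tk}\,z_{it}=0\quad\text{if $k$ is high}.
\end{equation}
In words, $x_k$ must be orthogonal to column $j$ of $Z$ if $k$ is low, and to row $i$ of $Z$ if $k$ is high.

\begin{lemma}\label{lem:many}
The solutions of~\eqref{eq:system} form a space of dimension at least $r(n-r)$.
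\end{lemma}

\begin{proof}
Choose linearly independent vectors $u_1,\ldots,u_{n-r}\in\F^n$ orthogonal to $x_1,\ldots,x_r$, and linearly independent vectors $v_1,\ldots,v_r\in\F^n$ orthogonal to $x_{r+1},\ldots,x_n$. The $r(n-r)$ matrices $u_pv_q^{T}$ are linearly independent. Each is a solution, because its columns are multiples of $u_p$ and its rows are multiples of $v_q$.
\end{proof}

\begin{lemma}\label{lem:det}
If $P$ is a teaching set for $L$, then the only solution of~\eqref{eq:system} that vanishes on the filled cells is $Z=0$.
\end{lemma}

\begin{proof}
Setting $z_{ij}=0$ on the filled cells leaves a square system, with one equation for each hidden entry and one unknown for each empty cell. Let $M$ be its matrix. We show that $\det M\ne0$.

A nonzero term in the expansion of $\det M$ corresponds to a bijection $\sigma$ from the hidden entries to the empty cells that moves each low symbol within its column and each high symbol within its row. Let $L_\sigma$ be the array obtained from $L$ by making these moves. It contains $P$. The term of $\sigma$ is $\pm m_\sigma$, where the monomial $m_\sigma$ has a factor $x_{tk}$ for each low symbol $k$ that $\sigma$ places in row $t$, and for each high symbol $k$ that $\sigma$ places in column $t$.

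Let $\iota$ be the bijection that leaves every hidden entry in its own cell, and suppose that $m_\sigma=m_\iota$. A low symbol occurs once in each column of $L_\sigma$, since it moved only within columns. It also occurs once in each row, since $m_\sigma=m_\iota$ says that it occurs in each row of $L_\sigma$ as often as in that row of $L$. The same holds for high symbols, with rows and columns exchanged. So $L_\sigma$ is a Latin square containing $P$, and therefore $L_\sigma=L$. As no symbol is repeated in a row or column of $L$, this forces $\sigma=\iota$. Hence $m_\iota$ has coefficient $\pm1$ in $\det M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scs}]
Let $P$ be a teaching set and take $r=\lfloor n/2\rfloor$. By Lemma~\ref{lem:det}, restriction to the filled cells is an injective linear map from the solution space of~\eqref{eq:system} to $\F^{|P|}$. Lemma~\ref{lem:many} now gives $|P|\ge r(n-r)=\lfloor n^2/4\rfloor$.
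\end{proof}

\begin{remark}
For an illustration, take $n=2$, $r=1$ and $P=\emptyset$, and let $L$ have the symbol $1$ on its diagonal. Listing both the entries and the cells row by row, we get
\[
M=\begin{pmatrix}
x_{11}&0&x_{21}&0\\
x_{12}&x_{22}&0&0\\
0&0&x_{12}&x_{22}\\
0&x_{11}&0&x_{21}
\end{pmatrix}.
\]
The expansion of $\det M$ has two nonzero terms, one for each Latin square of order $2$, and they cancel. Revealing $(1,1,1)$ deletes the first row and column of $M$, and the determinant becomes $x_{22}x_{12}x_{21}$.
\end{remark}

\subsection{Parity and subarrays, Theorems~\ref{thm:parity} and~\ref{thm:local}}\label{sec:more}

We keep the notation of Section~\ref{sec:main}. The definitions of $M$, $L_\sigma$ and $m_\sigma$ make sense for every $P\subseteq L$.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $|P|<\lfloor n^2/4\rfloor$ and $r=\lfloor n/2\rfloor$. We may assume that $P$ lies in some Latin square $L$. By Lemma~\ref{lem:many}, some nonzero solution of~\eqref{eq:system} vanishes on the filled cells, so $\det M=0$. The bijections $\sigma$ with $m_\sigma=m_\iota$ each contribute $\pm1$ to the coefficient of $m_\iota$, so there is an even number of them. We saw that for each of them $L_\sigma$ is a Latin square containing $P$. It remains to check that every Latin square $L'\supseteq P$ arises from exactly one such $\sigma$.

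If $L_\sigma=L'$, then $\sigma$ must send a hidden entry $(i,j,k)$ to the cell where $L'$ has $k$ in column $j$ (if $k$ is low) or in row $i$ (if $k$ is high). So define $\sigma$ by this rule. The chosen cell is empty, because $P$ has no $k$ in row $i$ or column $j$. Two hidden entries sent to the same cell share their symbol and a row or column, so they coincide. Thus $\sigma$ is a bijection onto the empty cells, and $L_\sigma=L'$. Finally, $m_\sigma$ is the product of the $x_{tk}$ such that $k$ is low and missing from row $t$ of $P$, or high and missing from column $t$ of $P$. This product is $m_\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $r=|I|-\lfloor s/2\rfloor$, which lies between $0$ and $n$. In the proof of Lemma~\ref{lem:many}, we can choose $|I|-r=\lfloor s/2\rfloor$ independent vectors $u_p$ supported on $I$, and $|J|-(n-r)=\lceil s/2\rceil$ independent vectors $v_q$ supported on $J$. The matrices $u_pv_q^T$ then span a space of solutions of dimension $\lfloor s^2/4\rfloor$, all supported on $I\times J$. By Lemma~\ref{lem:det}, restriction to the filled cells of $I\times J$ is injective on this space.
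\end{proof}

\section{Concluding Remarks}

In the terminology of~\cite{KNN}, Lemma~\ref{lem:det} shows that the empty cells of a teaching set, viewed as edges of $K_{n,n}$, form an $(r,n-r)$-stress free graph for every $r$. This condition involves only the positions of the revealed entries and not their symbols. Theorems~\ref{thm:scs} and~\ref{thm:local} use only the edge counts that it implies. Stress free graphs obey further restrictions in general (see~\cite{BDGGL}), and these apply to critical sets as well.

Our argument does not identify the cases of equality in Theorem~\ref{thm:scs}. Bate and van Rees conjectured that only the cyclic square, up to relabelling, has a critical set of size $\lfloor n^2/4\rfloor$; see~\cite{BvR2}. One may ask whether the determinants obtained from all the different choices of low symbols carry enough information to prove this.

\end{document}
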